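\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Decay and scattering for the 2D DKG system]
{A short proof of sharp decay and scattering for the 2D Dirac--Klein-Gordon equations}
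\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac--Klein-Gordon system in the plane, with a massless spinor and a massive scalar field. A theorem of Dong, Li, Ma and Yuan states that small regular data, not necessarily compactly supported, give global solutions which decay at the linear rates and scatter. We give a short proof of this theorem under a weaker assumption on the data. The equations are commuted with a single Lorentz vector field, never with a product of them, and higher derivatives are handled by interpolation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The Dirac--Klein-Gordon equations describe the Yukawa coupling of a spinor $\psi$ to a real scalar field $v$. For a massless spinor and a scalar field of mass one they read
\begin{equation}\label{equ:DKG}
\left\{\begin{aligned}
-i\gamma^{\mu}\partial_{\mu}\psi&=v\psi,\\
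-\Box v+v&=\psi^{*}\gamma^{0}\psi,
\end{aligned}\right.
\qquad (t,x)\in[0,\infty)\times\R^2,
\end{equation}
where $\Box=-\pt^2+\Delta$ and
\[
\gamma^{0}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma^{1}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\gamma^{2}=\begin{pmatrix}0&-i\\-i&0\end{pmatrix}.
\]
We solve them with data
\begin{equation}\label{equ:data}
(\psi,v,\pt v)_{|t=0}=(\psi_0,v_0,v_1):\R^2\to\C^2\times\R\times\R .
\end{equation}
Our purpose is to give a short proof of the following statement.

\begin{theorem}\label{thm:main}
Let $N\ge14$ be an integer and $\mathcal X_N=H^{N-1}\times H^N\times H^{N-1}$. There is $\varepsilon_0>0$ such that, if
\begin{equation}\label{est:small}
\|\la x\ra\psi_0\|_{H^N}+\|\la x\ra v_0\|_{H^{N+1}}+\|\la x\ra v_1\|_{H^N}
+\|v_0\|_{W^{4,1}}+\|v_1\|_{W^{3,1}}\le\varepsilon<\varepsilon_0,
\end{equation}
then \eqref{equ:DKG}--\eqref{equ:data} has a global solution, and
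\begin{equation}\label{est:decay}
|\psi(t,x)|\lesssim\varepsilon\la t+|x|\ra^{-\frac12},\qquad
|v(t,x)|+|\partial v(t,x)|\lesssim\varepsilon\la t+|x|\ra^{-1}.
\end{equation}
Furthermore, there is a solution $(\psi_\ell,v_\ell)$ of the linear homogeneous system, with data in $\mathcal X_N$, such that
\begin{equation}\label{est:scat}
\lim_{t\to\infty}\|(\psi,v,\pt v)-(\psi_\ell,v_\ell,\pt v_\ell)\|_{\mathcal X_N}=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the theorem of Dong--Li--Ma--Yuan \cite[Theorem~1.1]{DLMY}, whose hypothesis is the smallness of
\begin{equation}\label{est:DLMY}
\begin{aligned}
\|\psi_0\|_{L^1}&+\sum_{k\le N}\Big(\|\la x\ra^{k+1}\nabla^k\psi_0\|_{L^2}
+\|\la x\ra^{k+2}\log(2+|x|)\nabla^kv_1\|_{L^2}\Big)\\
&+\sum_{k\le N+1}\|\la x\ra^{k+1}\log(2+|x|)\nabla^kv_0\|_{L^2}.
\end{aligned}
\end{equation}
Indeed, $\la x\ra^{-1}/\log(2+|x|)\in L^2(\R^2)$, so by the Cauchy--Schwarz inequality \eqref{est:DLMY} controls the left side of \eqref{est:small}.
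\end{remark}

\begin{remark}\label{rem:boosts}
For the boost $L_1=t\partial_1+x_1\pt$ one has
\[
L_1^2v_{|t=0}=x_1\partial_1v_0+x_1^2(\Delta v_0-v_0+\psi_0^*\gamma^0\psi_0).
\]
If $\psi_0=0$, $v_1=0$ and $v_0=c\la x\ra^{-5/2}$ with $c\ne0$, then \eqref{est:DLMY} is finite but this function is not in $L^2$. Thus energy estimates for several boosts, as in \cite{DLMY}, need more decay of $v_0$ than \eqref{est:DLMY} provides. Such decay is assumed in \cite{Zhang}, and the same point is made for another system in \cite[Remark~1.6]{Cheng}. Our proof does not need it.
\end{remark}

\subsection{References}

Bachelot \cite{Bachelot} adapted the vector field method of Klainerman \cite{Klainerman} to Dirac--Klein-Gordon systems in three dimensions. In two dimensions, Bournaveas \cite{Bournaveas} proved local existence for rough data, and Gr\"unrock--Pecher \cite{GP} proved global existence for large data. For scattering when both fields are massive, see Bejenaru--Borges \cite{BB} and the references there.

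Sharp decay for \eqref{equ:DKG} was first proved by Dong--Wyatt \cite{DW}, for compactly supported data, using hyperboloids. The support condition was removed in \cite{DLMY}, which is the work closest to ours. That proof commutes the system with up to $N$ vector fields and bootstraps eleven families of norms. It uses an auxiliary wave equation and its conformal energy, separate exterior estimates, and Georgiev's decay estimate. Zhang \cite{Zhang} gave a second proof, by matching weighted energy estimates outside a light cone with hyperboloidal estimates inside it. His result needs only $N\ge6$ and gives the further factor $\la t-|x|\ra^{-1/2}$ for $\psi$, which we obtain only up to a logarithm, but it requires the weight $\la x\ra^{N+1}$ on $v_0$ and $v_1$.

\subsection{Major difficulties}

The linear decay rates give only $\|v\psi\|_{L^2}\lesssim t^{-1}$ and $\|\psi^*\gamma^0\psi\|_{L^2}\lesssim t^{-1/2}$. The null structure and the ghost weight method bring both terms to the borderline of integrability, but not beyond it. Moreover, a single Lorentz field narrowly fails to control $L^\infty$ in two dimensions. We must therefore find a positive power of $t$ to absorb several logarithmic losses.

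\subsection{Key points of the proof}

Let $\Gamma$ be the rotation or a boost, $\hG$ its spinor version, and $X=t-x_a\gamma^0\gamma^a$. We bootstrap four quantities: the $\mathcal X_N$ norm, the decay of $v$ and $\partial v$, the norm $\|X\psi\|_{L^2}$, and the integral
\[
\iint|\Gamma v|\,|\psi^*\gamma^0\hG\psi|\dd x\dd t.
\]
This integral is the only error term in the $L^2$ estimate for $\hG\psi$. All other energy estimates are allowed to lose an arbitrarily small power of $t$. Three observations close the argument.
\begin{enumerate}
\item The integral converges with a power to spare. One copy of $\Gamma v$ is estimated by the ghost weight, which is efficient near the light cone, and another by the $L^4$ Strichartz estimate, which is efficient away from it. This works as soon as $\|X\psi\|_{L^2}\lesssim t^b$ for some $b<\frac12$.
\item Such a bound follows from an exact identity for $X$ and the free Dirac group. It replaces the auxiliary wave equation, the conformal energy and the exterior estimates.
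\item Once there is a power to spare, derivatives can be recovered by interpolation with ordinary Sobolev norms. Scattering then follows from $L^2$ bounds, and the decay of $v$ from the standard dispersive estimate.
\end{enumerate}

Several ingredients come from earlier work. The ghost weight is due to Alinhac \cite{Alinhac}, and ours is a variant of those in \cite{DW,DLMY}. The fields $\hG$ are those of \cite{Bachelot}. The null structure of $\psi^*\gamma^0\psi$ is used as in \cite{Bournaveas,DW}, and its role in the Dirac energy identity as in \cite{DLMY}. The two normal forms, in the spirit of \cite{Shatah,Tsutsumi}, and the extra decay of $\partial\psi$ are taken from \cite{DW,DLMY}. The use of a single boost for Klein-Gordon equations is familiar from Hayashi--Naumkin \cite{HN}. We prove what we need of all this. Apart from standard inequalities, we quote only the two classical linear estimates \eqref{est:disp} and \eqref{est:Str}.

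\subsection{Outline of the paper}

Section~\ref{Se:Pre} contains the linear estimates and the algebraic identities. Section~\ref{Se:Proof} contains the bootstrap argument and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{Se:Pre}

\subsection{Notation and conventions}

We write $\partial=(\pt,\nabla)$, $r=|x|$, $\omega_a=x_a/r$, and
\[
\rho=1+t+r,\qquad \sigma=1+|t-r|.
\]
Repeated Roman indices are summed over $1,2$. The letters $T,R,\lambda$ denote numbers in $\{1,2,4,\dots\}$. Implicit constants may depend on $N$. An estimate with an exponent $p+$ holds with the exponent $p+\delta$ for every $\delta>0$, with a constant depending on $\delta$.

The matrices $\beta=\gamma^0$ and $\alpha^a=\gamma^0\gamma^a$ are the Pauli matrices. They are Hermitian, square to the identity, anticommute with one another, and satisfy $\alpha^1\alpha^2=i\beta$. Set $\D=\pt+\alpha^a\partial_a$ and $\overline\D=\pt-\alpha^a\partial_a$. Then $\D\beta=\beta\overline\D$, $\overline\D\beta=\beta\D$ and $\overline\D\D=-\Box$, and \eqref{equ:DKG} becomes
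\[
\D\psi=i\beta v\psi,\qquad -\Box v+v=F:=\psi^*\beta\psi .
\]
The free Dirac group $\U(t)=\exp(-t\alpha^a\partial_a)$ is unitary on every $H^k$.

The letter $\Gamma$ stands for one of $\Omega=x_1\partial_2-x_2\partial_1$ and $L_a=t\partial_a+x_a\pt$. Correspondingly, $\hG$ is $\widehat\Omega=\Omega+\frac i2\beta$ or $\widehat L_a=L_a-\frac12\alpha^a$. In estimates, expressions containing $\partial$, $\Gamma$ or $\hG$ are summed over the possible choices.

For $\phi\in\C^2$ let $\phi_\pm=\Pi_\pm\phi$, where $\Pi_\pm=\frac12(1\pm\omega_a\alpha^a)$ are complementary orthogonal projections. With $X=t-\alpha^ax_a$, we define two norms on $\C^2$, depending on $(t,x)$, by
\[
[\phi]^2=\sigma|\phi_+|^2+\rho|\phi_-|^2,\qquad |\phi|_X=|\phi|+|X\phi| .
\]

\subsection{Preliminary estimates}

\begin{lemma}\label{le:spinor}
For $\phi,\chi\in\C^2$ the following hold.
\begin{enumerate}
\item \emph{Comparison of the norms.} We have $\sigma|\phi|^2\le[\phi]^2\le\rho|\phi|^2$ and
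\begin{equation}\label{est:norms}
\sigma|\phi|+\rho|\phi_-|+\sigma^{\frac12}[\phi]\lesssim|\phi|_X,\qquad
[\phi]^2\lesssim|\phi|\,|\phi|_X.
\end{equation}
\item \emph{Null structure.} We have
\begin{equation}\label{est:null}
|\phi^*\beta\chi|\le(\rho\sigma)^{-\frac12}[\phi][\chi],\qquad
|\phi^*\beta\chi|\le|\phi_-||\chi|+|\phi||\chi_-|.
\end{equation}
\item \emph{Slow variation.} The norms $[\,\cdot\,]$ at $(t,x)$ and at $(t,y)$ are uniformly equivalent for $|x-y|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $X\phi=(t-r)\phi_++(t+r)\phi_-$. Since $\beta\Pi_\pm=\Pi_\mp\beta$, we have $\phi^*\beta\chi=\phi_+^*\beta\chi_-+\phi_-^*\beta\chi_+$, which gives (ii). For (iii), write
\[
[\phi]^2=\sigma|\phi|^2+\min(t,r)\big(|\phi|^2-\omega_a\phi^*\alpha^a\phi\big).
\]
This form dominates $|\phi|^2$, and its coefficients are Lipschitz in $x$, uniformly in $t$.
\end{proof}

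Let $\partial_\pm=\pt\pm\partial_r$ and $\partial_\perp=\omega_1\partial_2-\omega_2\partial_1$. Expanding the right sides, one checks that
\begin{gather}
X\pt=t\D-\alpha^aL_a,\qquad
X\partial_a=L_a+\alpha^b(x_a\partial_b-x_b\partial_a)-x_a\D,\label{equ:Xd}\\
(t+r)\partial_+=2\omega_aL_a+(t-r)\partial_-,\qquad
(t+r)\partial_\perp=\Omega+\omega_1L_2-\omega_2L_1.\label{equ:frame}
\end{gather}
The null form $Q_0(f,g)=\pt f\,\pt g-\partial_af\,\partial_ag$ can be written as
\begin{equation}\label{equ:Q0}
Q_0(f,g)=\tfrac12(\partial_+f\,\partial_-g+\partial_-f\,\partial_+g)-\partial_\perp f\,\partial_\perp g,
\end{equation}
so \eqref{equ:frame} gives
\begin{equation}\label{est:Q0}
\rho|Q_0(f,g)|\lesssim|\Gamma f||\partial g|+|\partial f|\big(|\Gamma g|+\sigma|\partial g|\big).
\end{equation}

The next lemma is a substitute for the Klainerman--Sobolev inequality. The logarithms arise as in the inequality of Brezis--Gallouet \cite{BG}.

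\begin{lemma}\label{le:Sob}
Fix $t\ge0$, let $\phi:\R^2\to\C^2$, and set $A=\|\phi\|_{H^2}+\|\Omega\phi\|_{L^2}+\|X\nabla\phi\|_{L^2}$. Then
\[
|\phi|_X^2+\rho[\phi]^2\lesssim A^2\log(2+\rho),\qquad
|\phi|^2\lesssim A^2\,\frac{\log(2+\sigma)}{\rho\sigma}.
\]
\end{lemma}

\begin{proof}
For $\ell\ge1$ we have
\begin{gather*}
\int_{\R^2}\frac{\dd\xi}{\ell^{-2}+|\xi|^2+\ell^{-2}|\xi|^4}\lesssim\log(2+\ell),\\
\sum_{k\in\mathbb Z}\int_\R\frac{\dd\xi}{1+k^2+\ell^2\xi^2+\xi^4}
\lesssim\sum_{k\in\mathbb Z}\min\Big(\frac1{\ell\la k\ra},\frac1{\la k\ra^{3/2}}\Big)
\lesssim\frac{\log(2+\ell)}\ell .
\end{gather*}
By Fourier inversion and the Cauchy--Schwarz inequality, functions $f$ on $\R^2$ and $g(r,\theta)$ on $\R\times\mathbb S^1$ therefore satisfy
\begin{align}
\|f\|_{L^\infty}^2&\lesssim\log(2+\ell)\big(\ell^{-2}\|f\|_{H^2}^2+\|\nabla f\|_{L^2}^2\big),\label{est:S1}\\
\|g\|_{L^\infty}^2&\lesssim\frac{\log(2+\ell)}\ell
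\big(\|g\|_{L^2}^2+\|\partial_\theta g\|_{L^2}^2+\ell^2\|\partial_rg\|_{L^2}^2+\|\partial_r^2g\|_{L^2}^2\big).\label{est:S2}
\end{align}

Fix $x$. Apply \eqref{est:S1}, with $\ell=\rho(t,x)$, to $X\phi$ cut off smoothly to the disc of radius $\ell$ about $x$. On this disc $|X|\lesssim\ell$, and we obtain the bound for $|\phi|_X$.

If $\sigma\ge r$, then $\rho\le3\sigma$, and the bound for $|\phi|$ follows from $\sigma|\phi|\lesssim|\phi|_X$. If $\sigma\le r$, then $\rho\le3r$. We apply \eqref{est:S2}, with $\ell=\sigma(t,x)$, to $\phi$ cut off smoothly to the annulus $\{y:||y|-r|\le\ell/2\}$. There $|y|\ge r/2$ and $\ell|\nabla\phi|\lesssim|\nabla\phi|_X$, so the last factor in \eqref{est:S2} is $\lesssim A^2/r$. This proves the bound for $|\phi|$.

Finally, $[\phi]^2\lesssim\sigma|\phi|^2+\rho^{-1}|\phi|_X^2$ by \eqref{est:norms}.
\end{proof}

On a unit square $B$ we shall use the Gagliardo--Nirenberg inequalities \cite{Nirenberg}
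\begin{equation}\label{est:GN}
\|\nabla f\|_{L^\infty(B)}\lesssim\|f\|_{L^\infty(B)}^{\frac{11}{12}}\|f\|_{H^{13}(B)}^{\frac1{12}},\qquad
\|f\|_{L^\infty(B)}\lesssim\|f\|_{L^2(B)}^{\frac{11}{12}}\|f\|_{H^{12}(B)}^{\frac1{12}},
\end{equation}
and Moser's product estimate: for $|J|+|K|\le k$,
\begin{equation}\label{est:Moser}
\|\nabla^Jf\,\nabla^Kg\|_{L^2(B)}\lesssim
\|f\|_{L^\infty(B)}\|g\|_{H^k(B)}+\|f\|_{H^k(B)}\|g\|_{L^\infty(B)}.
\end{equation}

\subsection{Estimates for the Dirac spinor}

For $\delta>0$ we use the ghost weight
\[
m=\exp\Big(-\delta\int_{r-t}^{r+t}\frac{\dd\tau}{1+|\tau|}\Big),
\]
which satisfies
\begin{equation}\label{equ:m}
(1+t)^{-2\delta}\le m\le1,\qquad \partial_+m=-\frac{2\delta m}\rho,\qquad\partial_-m=-\frac{2\delta m}\sigma.
\end{equation}
In Lemmas~\ref{le:Dirac} and~\ref{le:KG}, spacetime norms are taken over $[0,t]\times\R^2$. The energy identities in their proofs extend to finite energy solutions by approximation.

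\begin{lemma}\label{le:Dirac}
Let $\D\phi=i\beta(v\phi+g)$ with $v$ real and bounded. Then
\begin{gather}
\|\phi(t)\|_{L^2}^2+\la t\ra^{-2\delta}\big\|(\rho\sigma)^{-\frac12}[\phi]\big\|_{L^2L^2}^2
\lesssim_\delta\|\phi(0)\|_{L^2}^2+\|\phi^*\beta g\|_{L^1L^1},\label{est:D1}\\
\|\phi(t)\|_{L^2}+\big\|(\rho\sigma)^{-\frac12}[\phi]\big\|_{L^2L^2}
\lesssim_\delta\la t\ra^{\delta}\big(\|\phi(0)\|_{L^2}+\|[g]\|_{L^2L^2}\big).\label{est:D2}
\end{gather}
\end{lemma}

\begin{proof}
Since $v$ is real, $\pt|\phi|^2+\partial_a(\phi^*\alpha^a\phi)=-2\im\phi^*\beta g$. Integration gives the bound for the first term in \eqref{est:D1}. Multiplying by $m$ first, and using \eqref{equ:m} and $\omega_a\phi^*\alpha^a\phi=|\phi_+|^2-|\phi_-|^2$, we get
\[
\frac{\dd}{\dd t}\int m|\phi|^2\dd x+2\delta\int m\frac{[\phi]^2}{\rho\sigma}\dd x\le2\int m|\phi^*\beta g|\dd x .
\]
This completes \eqref{est:D1}. It also gives \eqref{est:D2}, because $2|\phi^*\beta g|\le\delta(\rho\sigma)^{-1}[\phi]^2+\delta^{-1}[g]^2$ by \eqref{est:null}.
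\end{proof}

\begin{lemma}\label{le:X}
We have
\[
\|X\phi(t)\|_{L^2}\lesssim\la t\ra^{\frac14}\Big(\|\la x\ra\phi(0)\|_{L^2}
+\int_0^t\la s\ra^{-\frac14}\|(\rho\,\D\phi)(s)\|_{L^2}\dd s\Big).
\]
\end{lemma}

\begin{proof}
The symbol of $\U(\tau)$ is $u(\xi)=\cos(\tau|\xi|)-i\sin(\tau|\xi|)\alpha^a\xi_a/|\xi|$. Differentiation gives $(\tau-i\alpha^a\partial_{\xi_a})u=-\sin(\tau|\xi|)/|\xi|$, that is,
\begin{equation}\label{equ:XU}
(\tau-\alpha^ax_a)\,\U(\tau)f=-\frac{\sin(\tau|\nabla|)}{|\nabla|}f-\alpha^a\,\U(\tau)(x_af).
\end{equation}
Now $|\sin(\tau|\xi|)|/|\xi|\le\tau^{1/4}|\xi|^{-3/4}$, and the Sobolev and H\"older inequalities give
\[
\big\||\nabla|^{-\frac34}f\big\|_{L^2}\lesssim\|f\|_{L^{8/7}}\lesssim\la s\ra^{-\frac14}\|(1+s+r)f\|_{L^2}.
\]
Taking $\tau=t-s$ in \eqref{equ:XU} and adding $s\,\U(t-s)f$, we find, for $0\le s\le t$,
\[
\|(t-\alpha^ax_a)\,\U(t-s)f\|_{L^2}\lesssim\la t\ra^{\frac14}\la s\ra^{-\frac14}\|(1+s+r)f\|_{L^2}.
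\]
The lemma follows from Duhamel's formula.
\end{proof}

\subsection{Estimates for the Klein-Gordon field}

Let $P_\lambda$ be the inhomogeneous Littlewood--Paley projections in $x$. We quote the dispersive estimate (see \cite{Brenner,GPW}) and the Strichartz estimate \cite{Strichartz} in two space dimensions:
\begin{align}
\|e^{it\la\nabla\ra}P_\lambda f\|_{L^\infty}&\lesssim\lambda^2\la t\ra^{-1}\|f\|_{L^1},\label{est:disp}\\
\|e^{it\la\nabla\ra}f\|_{L^4(\R^{1+2})}&\lesssim\|f\|_{H^{1/2}}.\label{est:Str}
\end{align}
In this subsection $u$ is a real solution of $-\Box u+u=g$ with data $(u_0,u_1)$.

\begin{lemma}\label{le:KG}
We have
\[
\|u\|_{L^4L^4}+\la t\ra^{-\delta}\|\sigma^{-\frac12}u\|_{L^2L^2}
\lesssim_\delta\|u_0\|_{H^1}+\|u_1\|_{L^2}+\|g\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{est:Str} and Duhamel's formula. The usual energy estimate bounds $\|\pt u\|_{L^\infty L^2}$ by the same right side. By \eqref{equ:m}, $-\pt m\ge|\partial_rm|$ and $-\pt m\ge\delta m/\sigma$. Hence multiplication of the equation by $2m\pt u$ gives
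\[
\frac{\dd}{\dd t}\int m\big((\pt u)^2+|\nabla u|^2+u^2\big)\dd x+\delta\int m\frac{u^2}\sigma\dd x
\le2\|g\|_{L^2}\|\pt u\|_{L^2},
\]
which bounds the second term.
\end{proof}

\begin{lemma}\label{le:KGpoint}
The following pointwise estimates hold.
\begin{enumerate}
\item If $g=0$, then
\[
\rho(|u|+|\partial u|)\lesssim\|u_0\|_{W^{4,1}}+\|u_1\|_{W^{3,1}}+\|\la x\ra u_0\|_{H^3}+\|\la x\ra u_1\|_{H^2}.
\]
\item If $u_0=u_1=0$ and $g$ is supported in $\{\rho\le4R\}$, then
\[
\rho(|u|+|\partial u|)\lesssim\sum_\lambda\Big(\lambda^2\|P_\lambda g\|_{L^1L^1}
+R^{1+}\lambda^{\frac32}\|P_\lambda g\|_{L^2L^{4/3}}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U=\pt u+i\la\nabla\ra u$ solves $\pt U=i\la\nabla\ra U+g$, and $|u|+|\partial u|\lesssim\sum_\lambda\|P_\lambda U\|_{L^\infty}$.

Proof of (i). For $r\le2t+2$, use \eqref{est:disp}. For $r\ge2t+2$, finite speed of propagation allows us to cut off the data smoothly to $\{|y|\ge r/4\}$. The new data have norm $O(r^{-1})$ times the right side in $H^3\times H^2$, and we conclude by the energy and Sobolev inequalities.

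Proof of (ii). The solution is supported in $\{r\le t+4R\}$. At a point of this set with $\rho\ge16R$, we have $t-s\gtrsim\rho$ for all $s\le4R$. There \eqref{est:disp} gives the bound by the first terms of the sum.

For $\rho\le16R$, note that the kernel of $e^{i\tau\la\nabla\ra}P_\lambda$ is $O(\lambda)$ in $L^2$ and $O(\lambda^2\la\tau\ra^{-1})$ in $L^\infty$, hence $O(\lambda^{3/2}\la\tau\ra^{-1/2})$ in $L^4$. Since $t\le16R$, we obtain
\[
\|P_\lambda U(t)\|_{L^\infty}\lesssim\lambda^{\frac32}\int_0^t\la t-s\ra^{-\frac12}\|P_\lambda g(s)\|_{L^{4/3}}\dd s
\lesssim R^{0+}\lambda^{\frac32}\|P_\lambda g\|_{L^2L^{4/3}}.\qedhere
\]
\end{proof}

\subsection{Hidden structures within the system}

\begin{lemma}\label{le:hidden}
Let $(\psi,v)$ solve \eqref{equ:DKG}.
\begin{enumerate}
\item \emph{Commuted system.} For each $\Gamma$,
\[
\D\hG\psi=i\beta\big(v\hG\psi+(\Gamma v)\psi\big),\qquad
(-\Box+1)\Gamma v=\Gamma F=2\re\psi^*\beta\hG\psi .
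\]
\item \emph{Normal form for $\psi$.} The function $\widetilde\psi=\psi+i\beta\D(v\psi)$ satisfies
\[
\D\widetilde\psi=i\beta\N_1,\qquad\N_1=F\psi+2Q_0(v,\psi)+iv\beta\D(v\psi).
\]
\item \emph{Normal form for $v$.} The function $\widetilde v=v-F$ satisfies
\[
(-\Box+1)\widetilde v=\N_2,\qquad\N_2=2v^2F-2Q_0(\psi^*,\beta\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). The operator $\widehat\Omega$ commutes with $\D$ and $\beta$. For the boosts, $\D\widehat L_a=(L_a+\frac12\alpha^a)\D$ and $(L_a+\frac12\alpha^a)\beta=\beta\widehat L_a$. This gives the first equation. The second holds because $\Gamma$ commutes with $\Box$ and the matrix $\beta(\Gamma-\hG)$ is anti-Hermitian.

Proof of (ii). We have
\begin{equation}\label{equ:boxpsi}
-\Box\psi=\overline\D(i\beta v\psi)=i\beta\D(v\psi)=i\beta(\D v)\psi-v^2\psi .
\end{equation}
Also $\D\widetilde\psi=i\beta(v\psi-\Box(v\psi))$, and $v\psi-\Box(v\psi)=F\psi+2Q_0(v,\psi)-v\Box\psi$.

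Proof of (iii). We have $(-\Box+1)\widetilde v=\Box F=2\re\psi^*\beta\Box\psi-2Q_0(\psi^*,\beta\psi)$. The matrix $\D v=\pt v+\alpha^a\partial_av$ is Hermitian, so \eqref{equ:boxpsi} gives $\re\psi^*\beta\Box\psi=v^2F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{Se:Proof}

\subsection{Bootstrap setting}

The linear groups are strongly continuous on the space of triples with $\la x\ra(\psi,v,\pt v)\in H^N\times H^{N+1}\times H^N$, and $H^N$ is an algebra. The contraction principle thus gives a unique maximal solution, continuous in time with values in this space. It continues as long as $\|v\|_{H^N}$ stays bounded. Indeed, Gronwall's inequality then bounds $\la x\ra\psi$ in $H^N$ on bounded time intervals, and hence also $\la x\ra F$.

Let $E=C\varepsilon\le1$, where $C$ is a large constant. Let $T^*$ be the supremum of the times up to which the solution exists and satisfies
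\begin{align}
\|(\psi,v,\pt v)\|_{\mathcal X_N}&\le E,\label{B1}\\
\|\rho(|v|+|\partial v|)\|_{L^\infty}&\le E,\label{B2}\\
\|X\psi\|_{L^2}&\le E\la t\ra^{\frac13},\label{B3}\\
\sum_\Gamma\int_0^t\!\!\int_{\R^2}|\Gamma v|\,|\psi^*\beta\hG\psi|\dd x\dd s&\le E^2.\label{B4}
\end{align}
The left sides are continuous in $t$, so $T^*>0$ for large $C$.

\begin{proposition}\label{pro:main}
If $C$ is large enough and then $\varepsilon_0$ is small enough, $T^*=\infty$.
\end{proposition}

From now on all times lie in $[0,T^*)$, and implicit constants do not depend on $C$, $\varepsilon$ or $T^*$. We write $L^p_TL^q$ for norms over the times with $T\le1+t\le2T$. By \eqref{est:small} and the equations, at $t=0$ we have
\begin{equation}\label{est:initial}
\|\hG\psi\|_{L^2}+\|\Gamma v\|_{H^1}+\|\pt\Gamma v\|_{L^2}+\|\la x\ra\widetilde\psi\|_{L^2}\lesssim\varepsilon .
\end{equation}
We shall work with the three scalar functions
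\begin{gather*}
Y=|\psi|+|\partial\psi|,\qquad \Phi=|\psi|+|\nabla\psi|+|\hG\psi|,\\
\M=(\rho\sigma)^{-\frac12}\Big([\hG\psi]+\sum_{|I|\le N}[\nabla^I\psi]\Big).
\end{gather*}
By Lemma~\ref{le:spinor}\,(i), $\rho^{-1/2}\Phi\lesssim\M$.

\subsection{Pointwise estimates under the bootstrap assumption}

\begin{lemma}\label{le:point}
We have
\begin{gather}
\|\Phi\|_{L^2}+\|\partial\psi\|_{H^{12}}\lesssim E,\qquad Y+|\Gamma\psi|+|\partial\psi|_X\lesssim\Phi,\label{est:P1}\\
|\psi|\lesssim E\rho^{-\frac12},\qquad[\psi]\lesssim E\rho^{-\frac12+},\qquad|\psi|_X\lesssim E\rho^{0+},\label{est:P2}\\
Y\lesssim E\rho^{-\frac{11}{24}},\qquad|\partial\psi|_X\lesssim E\rho^{\frac1{12}}.\label{est:P3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{le:hidden}\,(i), \eqref{est:D1}, \eqref{B4} and \eqref{est:initial} give $\|\hG\psi\|_{L^2}\lesssim E$. Together with \eqref{B1}, $N\ge14$ and the Dirac equation, this proves the first half of \eqref{est:P1}. The second half follows from \eqref{equ:Xd}, since $\rho|\D\psi|\le|\psi|$ by \eqref{B2}. Lemma~\ref{le:Sob} now gives \eqref{est:P2}.

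On a unit square, apply the first inequality in \eqref{est:GN} to $\psi$, and recall that $|\pt\psi|\lesssim|\nabla\psi|+|\psi|$. This gives the bound for $Y$. Apply the second inequality to $X\partial\psi$, whose norms in $L^2$ and $H^{12}$ of the square are $O(E)$ and $O(E\rho)$. This completes \eqref{est:P3}.
\end{proof}

\subsection{Nonlinear estimates under the bootstrap assumption}

We first prove the estimates in which a small loss is allowed.

\begin{lemma}\label{le:loss}
We have
\begin{align}
\|\psi\|_{L^\infty_TH^N}+\|\M\|_{L^2_TL^2}&\lesssim ET^{0+},\label{est:L1}\\
\|F\|_{L^1_TH^N}+\|\Gamma F\|_{L^1_TL^2}&\lesssim E^2T^{0+},\label{est:L2}\\
\|\Gamma v\|_{L^4_TL^4}+\|\sigma^{-\frac12}\Gamma v\|_{L^2_TL^2}&\lesssim ET^{0+}.\label{est:L3}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, and tile $\R^2$ by the unit squares with integer vertices. For such a square $B$, let $\rho_B$, $\sigma_B$ and $W$ be the values of $\rho$, $\sigma$ and $\sigma^{1/2}\Pi_++\rho^{1/2}\Pi_-$ at its center. The constant matrix $W$ commutes with derivatives, and by Lemma~\ref{le:spinor}\,(iii),
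\begin{equation}\label{equ:W}
|W\phi|\sim[\phi]\ \text{ on }B,\qquad W\beta W=(\rho_B\sigma_B)^{\frac12}\beta .
\end{equation}

Proof of \eqref{est:L1}. The part of $\M$ containing $\hG\psi$ is bounded by \eqref{est:D1}, \eqref{B4} and \eqref{est:initial}. For $|I|\le N$ we have $\D\nabla^I\psi=i\beta(v\nabla^I\psi+g_I)$, where $g_I$ is a sum of terms $\nabla^J\partial_av\,\nabla^K\psi$ with $|J|+|K|\le N-1$. Applying \eqref{est:Moser} to $\partial_av$ and $W\psi$, we get
\[
\|[g_I]\|_{L^2(B)}\lesssim\rho_B^{\frac12}\|\nabla v\|_{L^\infty(B)}\|\psi\|_{H^{N-1}(B)}
+\|v\|_{H^N(B)}\|[\psi]\|_{L^\infty(B)}.
\]
Square and sum over $B$. By \eqref{B1}, \eqref{B2} and \eqref{est:P2}, $\|[g_I]\|_{L^2}\lesssim E^2\la t\ra^{-\frac12+}$. Now \eqref{est:D2} gives \eqref{est:L1}.

Proof of \eqref{est:L2}. By \eqref{equ:W}, $F=(\rho_B\sigma_B)^{-1/2}(W\psi)^*\beta W\psi$, so \eqref{est:Moser} gives
\[
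\|F\|_{H^N(B)}\lesssim\|[\psi]\|_{L^\infty(B)}\|\M\|_{L^2(B)}.
\]
Also $|\Gamma F|\lesssim[\psi]\M$ by \eqref{est:null}. Hence the left side of \eqref{est:L2} is bounded by a multiple of $\|[\psi]\|_{L^2_TL^\infty}\|\M\|_{L^2_TL^2}\lesssim E^2T^{0+}$.

Proof of \eqref{est:L3}. Apply Lemma~\ref{le:KG} to $\Gamma v$, using \eqref{est:initial} and summing \eqref{est:L2} over the dyadic numbers up to $T$.
\end{proof}

Next we estimate the terms produced by the normal forms.

\begin{lemma}\label{le:N}
We have
\begin{gather}
\|\rho(\widetilde\psi-\psi)\|_{L^2}\lesssim E^2,\qquad\|\rho\N_1\|_{L^1_TL^2}\lesssim E^2T^{\frac13},\label{est:N1}\\
\rho|\N_2|\lesssim\M(\Phi Y)^{\frac12},\qquad\|\N_2\|_{W^{12,1}}+\|\N_2\|_{W^{12,4/3}}\lesssim E^2.\label{est:N2}
\end{gather}
\end{lemma}

\begin{proof}
Proof of \eqref{est:N1}. The first bound follows from $\rho|\D(v\psi)|\lesssim E\Phi$. By \eqref{est:norms} and \eqref{est:null},
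\begin{equation}\label{est:F}
\rho|F|\lesssim|\psi|\,|\psi|_X .
\end{equation}
Combining this with \eqref{est:Q0}, \eqref{B2} and Lemma~\ref{le:point}, we get
\[
\rho|\N_1|\lesssim E^2\rho^{-1}|\psi|_X+E\rho^{-1}\Phi+|\Gamma v||\partial\psi| .
\]
By \eqref{B3} and \eqref{est:P1}, the first two terms are $O(E^2T^{1/3})$ in $L^1_TL^2$. For the third, \eqref{est:P3} gives $\sigma|\partial\psi|^2\lesssim Y|\partial\psi|_X\lesssim E^2\rho^{-3/8}$. Hence, by \eqref{est:L3}, its norm is at most
\[
T^{\frac12}\|\sigma^{-\frac12}\Gamma v\|_{L^2_TL^2}\|\sigma^{\frac12}\partial\psi\|_{L^\infty_TL^\infty}
\lesssim E^2T^{\frac5{16}+}\lesssim E^2T^{\frac13}.
\]

Proof of \eqref{est:N2}. By \eqref{equ:Q0},
\[
Q_0(\psi^*,\beta\psi)=\re(\partial_-\psi)^*\beta\partial_+\psi-(\partial_\perp\psi)^*\beta\partial_\perp\psi .
\]
By \eqref{equ:frame} and the definition of $\widehat L_a$,
\[
\rho\,\partial_+\psi=\big(2\omega_a\widehat L_a\psi+\psi_+-\psi_-\big)+\big((t-r)\partial_-\psi+\partial_+\psi\big).
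\]
We use the first inequality in \eqref{est:null} for the first bracket, and the second inequality for the second bracket. Since $\rho v^2\le\rho^{-1}$, this gives
\[
\rho|\N_2|\lesssim\M[\partial\psi]+\sigma|\partial\psi|\,|(\partial\psi)_-|+\rho|\partial_\perp\psi|^2+\rho^{-1}|\psi|^2 .
\]
Now \eqref{est:norms}, \eqref{equ:frame} and \eqref{est:P1} show that
\begin{gather*}
[\partial\psi]\lesssim(\Phi Y)^{\frac12},\qquad
\sigma|\partial\psi|+\rho|\partial_\perp\psi|+|\psi|\lesssim\Phi,\\
|(\partial\psi)_-|+|\partial_\perp\psi|+\rho^{-1}|\psi|\lesssim\min(\rho^{-1}\Phi,Y)\le\rho^{-\frac12}(\Phi Y)^{\frac12}.
\end{gather*}
As $\rho^{-1/2}\Phi\lesssim\M$, the pointwise bound follows. Finally, $\N_2$ is a sum of products of two functions of size $O(E)$ in $H^{12}$. Such a product is $O(E^2)$ in $W^{12,1}$ and in $H^{12}$, hence in $W^{12,4/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:main}}

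We improve the four assumptions in turn.

\textbf{Step 1.} The weighted norm \eqref{B3}. Apply Lemma~\ref{le:X} to $\widetilde\psi$. By \eqref{est:initial} and \eqref{est:N1},
\[
\|X\psi(t)\|_{L^2}\lesssim E^2+\la t\ra^{\frac14}\Big(\varepsilon+E^2\sum_{T\le1+t}T^{\frac13-\frac14}\Big)
\lesssim(\varepsilon+E^2)\la t\ra^{\frac13}.
\]

\textbf{Step 2.} The integral \eqref{B4}. By \eqref{B3} and \eqref{est:P1}, we have $\|X\psi\|_{L^2}\lesssim E\la t\ra^{1/3}$ and $\|\nabla(X\psi)\|_{L^2}\lesssim E$. The inequality $\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$ then shows that $|\psi|_X$ is $O(E\la t\ra^{1/6})$ in $L^4$. By \eqref{est:norms},
\[
|\Gamma v|^2[\psi]^2\lesssim[\psi]\cdot\sigma^{-\frac12}|\Gamma v|\cdot|\Gamma v|\cdot|\psi|_X .
\]
Place the four factors in the spacetime norms $L^\infty$, $L^2$, $L^4$ and $L^4$, respectively. By \eqref{est:P2} and \eqref{est:L3},
\[
\big\||\Gamma v|[\psi]\big\|_{L^2_TL^2}^2\lesssim E^4\,T^{-\frac12+}\,T^{\frac14+\frac16}=E^4T^{-\frac1{12}+}.
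\]
By \eqref{est:null} and \eqref{est:L1}, the left side of \eqref{B4} is therefore bounded by a multiple of
\[
\sum_T\big\||\Gamma v|[\psi]\big\|_{L^2_TL^2}\|\M\|_{L^2_TL^2}\lesssim E^3\sum_TT^{-\frac1{24}+}\lesssim E^3 .
\]

\textbf{Step 3.} The Sobolev norm \eqref{B1}. Let $f(t)=\U(-t)\psi(t)$, and let $1+t$ and $1+t'$ lie in $[T,2T]$. Duhamel's formula for $\widetilde\psi$ and \eqref{est:N1} give
\[
\|f(t)-f(t')\|_{L^2}\le\|\N_1\|_{L^1_TL^2}+2\|\widetilde\psi-\psi\|_{L^\infty_TL^2}\lesssim E^2T^{-\frac23}.
\]
Moreover, \eqref{est:F}, \eqref{est:P2} and \eqref{B3} give $\|F\|_{L^1_TL^2}\lesssim E^2T^{-1/6}$. Interpolating with the $H^N$ bounds in \eqref{est:L1} and \eqref{est:L2}, we obtain
\begin{equation}\label{est:Cauchy}
\|f(t)-f(t')\|_{H^{N-1}}+\|F\|_{L^1_TH^{N-1}}\lesssim E^{1+\frac1N}T^{-\frac1{6N}+}.
\end{equation}
This is summable in $T$. With the energy estimate for $v$, it yields
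\[
\|(\psi,v,\pt v)\|_{\mathcal X_N}\lesssim\varepsilon+E^{1+\frac1N}.
\]

\textbf{Step 4.} The pointwise bound \eqref{B2}. We write $v=\widetilde v+F$. By \eqref{est:norms}, \eqref{est:null} and Lemma~\ref{le:point},
\[
\rho(|F|+|\partial F|)\lesssim Y|\psi|_X+|\psi|\,|\partial\psi|_X\lesssim E^2 .
\]
The data of $\widetilde v$ are $O(\varepsilon)$ in the norms of Lemma~\ref{le:KGpoint}\,(i), so the free part of $\widetilde v$ contributes $O(\varepsilon)$.

For the source, take a smooth dyadic partition of unity in the variable $(1+t^2+r^2)^{1/2}$. It gives $\N_2=\sum_Rg_R$, with $g_R$ supported in $\{R/2\le\rho\le4R\}$. By \eqref{est:L1}, $\M$ is $O(ER^{0+})$ in $L^2L^2$ over $t\le4R$. The pointwise bound in \eqref{est:N2} and H\"older's inequality, with \eqref{est:P1} and \eqref{est:P3}, thus give
\begin{align*}
R\|g_R\|_{L^1L^1}&\lesssim ER^{0+}\cdot R^{\frac12}\|\Phi\|_{L^\infty L^2}\lesssim E^2R^{\frac12+},\\
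R\|g_R\|_{L^2L^{4/3}}&\lesssim ER^{0+}\cdot\|\Phi\|_{L^\infty L^2}^{\frac12}\big(ER^{-\frac{11}{24}}\big)^{\frac12}\lesssim E^2R^{-\frac{11}{48}+}.
\end{align*}
Using also the second bound in \eqref{est:N2}, we get
\begin{align*}
\|P_\lambda g_R\|_{L^1L^1}&\lesssim E^2\min\big(R^{-\frac12+},R\lambda^{-12}\big),\\
R\|P_\lambda g_R\|_{L^2L^{4/3}}&\lesssim E^2\min\big(R^{-\frac{11}{48}+},R^{\frac32}\lambda^{-12}\big).
\end{align*}
For $0<k<12$ we have $\sum_\lambda\lambda^k\min(a,b\lambda^{-12})\lesssim a^{1-k/12}b^{k/12}$. We apply this with $k=2$ and $k=\frac32$. The resulting exponents of $R$ are
\[
-\frac12\cdot\frac56+\frac16=-\frac14,\qquad
-\frac{11}{48}\cdot\frac78+\frac32\cdot\frac18=-\frac5{384}.
\]
Both are negative, so the bounds of Lemma~\ref{le:KGpoint}\,(ii) are summable in $R$. Hence
\[
\rho(|v|+|\partial v|)\lesssim\varepsilon+E^2 .
\]

\textbf{Step 5.} Conclusion. On $[0,T^*)$, the bounds \eqref{B1}--\eqref{B3} hold with $E$ replaced by $C_0(\varepsilon+E^{1+1/N})$, and \eqref{B4} holds with $C_0E^3$ on the right. Here $C_0$ depends only on $N$. Choose $C\ge4C_0$, and then $\varepsilon_0$ so small that $C_0(C\varepsilon_0)^{1/N}\le\frac14$ and $C\varepsilon_0\le1$. All four bounds then hold with their right sides halved. If $T^*$ were finite, the solution would extend past $T^*$ by \eqref{B1}, and the four bounds would persist by continuity. This contradicts the definition of $T^*$. \qed

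\subsection{End of the proof of Theorem~\ref{thm:main}}

By Proposition~\ref{pro:main} the solution is global, and \eqref{est:decay} follows from \eqref{B2} and \eqref{est:P2}. By \eqref{est:Cauchy}, $\U(-t)\psi(t)$ converges in $H^{N-1}$ to some $\psi_{0\ell}$, and $F\in L^1([0,\infty);H^{N-1})$. Let $\mathcal S(t)$ be the free Klein-Gordon group, which is unitary on $H^N\times H^{N-1}$, and set
\[
(v_{0\ell},v_{1\ell})=(v_0,v_1)+\int_0^\infty\mathcal S(-s)(0,F(s))\dd s .
\]
Then $(\psi_{0\ell},v_{0\ell},v_{1\ell})\in\mathcal X_N$, and by Duhamel's formula the free solution with these data satisfies \eqref{est:scat}. \qed

\begin{thebibliography}{99}

\bibitem{Alinhac} S.~Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Bachelot} A.~Bachelot, Probl\`eme de Cauchy global pour des syst\`emes de Dirac-Klein-Gordon, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 48 (1988), 387--422.

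\bibitem{BB} I.~Bejenaru and V.~Borges, Global well-posedness and scattering for the massive Dirac-Klein-Gordon system in two dimensions, arXiv:2501.03963.

\bibitem{Bournaveas} N.~Bournaveas, Low regularity solutions of the Dirac Klein-Gordon equations in two space dimensions, \emph{Comm. Partial Differential Equations} 26 (2001), 1345--1366.

\bibitem{Brenner} P.~Brenner, On scattering and everywhere defined scattering operators for nonlinear Klein-Gordon equations, \emph{J. Differential Equations} 56 (1985), 310--344.

\bibitem{BG} H.~Brezis and T.~Gallouet, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{Cheng} X.~Cheng, Global well-posedness of a two dimensional wave-Klein-Gordon system with small non-compactly supported data, arXiv:2312.00821.

\bibitem{DLMY} S.~Dong, K.~Li, Y.~Ma and X.~Yuan, Global behavior of small data solutions for the 2D Dirac--Klein-Gordon equations, arXiv:2205.12000. Our citations refer to the arXiv version.

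\bibitem{DW} S.~Dong and Z.~Wyatt, Asymptotic stability for the Dirac--Klein--Gordon system in two space dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024), 1419--1464.

\bibitem{GP} A.~Gr\"unrock and H.~Pecher, Global solutions for the Dirac-Klein-Gordon system in two space dimensions, \emph{Comm. Partial Differential Equations} 35 (2010), 89--112.

\bibitem{GPW} Z.~Guo, L.~Peng and B.~Wang, Decay estimates for a class of wave equations, \emph{J. Funct. Anal.} 254 (2008), 1642--1660.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin, The initial value problem for the cubic nonlinear Klein-Gordon equation, \emph{Z. Angew. Math. Phys.} 59 (2008), 1002--1028.

\bibitem{Klainerman} S.~Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{Nirenberg} L.~Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

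\bibitem{Shatah} J.~Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{Strichartz} R.~S.~Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

\bibitem{Tsutsumi} Y.~Tsutsumi, Global solutions for the Dirac-Proca equations with small initial data in $3+1$ space time dimensions, \emph{J. Math. Anal. Appl.} 278 (2003), 485--499.

\bibitem{Zhang} Q.~Zhang, Global stability of the Dirac-Klein-Gordon system in two and three space dimensions, arXiv:2303.08278.

\end{thebibliography}

\end{document}
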